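\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bz}{\bar\zeta}
\newcommand{\be}{\bar\eta}
\newcommand{\nm}[1]{[\![#1]\!]}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{#1}}}

\begin{document}

\begin{center}\LARGE
Fivebrane Instantons and Black Hole Entropy\\
in the Universal Hypermultiplet
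\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4ex}
\hrule\bigskip
\centerline{\bfseries Abstract}\medskip

We solve the nonlinear constraints of quaternionic geometry for the
universal hypermultiplet at weak coupling, in the presence of fivebrane
instantons and without assuming any continuous isometry. We show that
the one-instanton corrections extend to exact metrics, given by
convergent series. We then prove that a fivebrane instanton of the form
found by Davidse, Theis and Vandoren cannot occur without membrane
instantons. Consider any exact metric that is invariant under the
discrete Heisenberg group and agrees with the one-loop metric to all
orders in the string coupling. Its membrane instanton numbers of large
primitive charge obey
$\Omega=(16\pi^2|C|^2+O(S^{-1/2}))\,S^{2+h_{1,1}/12}\,\e^{S}$, where $C$
is the amplitude of the unit-charge fivebrane and $S$ is the
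Bekenstein-Hawking entropy of the charge. For $C\neq0$ this reproduces
the area law, Sen's logarithmic correction and the positivity of the
black hole index from the geometry of the moduli space alone.

\bigskip\hrule
\newpage
{\small\tableofcontents}

\section{Introduction}

Type IIA string theory on a rigid Calabi-Yau (CY) threefold has a single
hypermultiplet, whose moduli space must be a self-dual Einstein
four-manifold \cite{BW}. In perturbation theory its metric is
\cite{AMTV,RSV}
\begin{equation}\label{g0}
 g_0=\frac1{r^2}\Big[\frac{r+2c}{r+c}\,\d r^2+(r+2c)(\d\chi^2+\d\varphi^2)
 +\frac{r+c}{r+2c}\,(\d\sigma+\chi\,\d\varphi)^2\Big]\ .
\end{equation}
Here $r=g_s^{-2}$, $\chi$ and $\varphi$ are the Ramond-Ramond (RR)
scalars, and $\sigma$ is the axion. We give $\sigma$ the period $2\pi$,
in which case the one-loop constant is $c=-h_{1,1}/24$. The metric
receives corrections of order $\e^{-1/g_s}$ from membranes and of order
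$\e^{-1/g_s^2}$ from fivebranes \cite{BBS}.

The leading fivebrane correction was computed in supergravity by
Davidse, Theis and Vandoren \cite{DTV}. They found
\begin{equation}\label{DTV}
 \delta g=\frac1r\big[-Y(\d\chi^2-\d\varphi^2)+2\tilde Y\d\chi\,\d\varphi\big]\ ,
 \qquad
 Y-\I\tilde Y\propto\e^{-k\,(r+\frac12(\chi-\chi_0)^2+\I(\sigma+\chi_0\varphi))}\ ,
\end{equation}
for charge $k$ and RR background $\chi_0$, with a prefactor that contains
an unknown determinant. This is quaternionic only at leading order, and
they asked how far the quaternionic constraints fix the remaining terms.

Much has since been learned at linear order in the instantons. In
\cite{ASV} the linearized Przanowski equation was solved to all orders
in $g_s$, and it was assumed that the solutions extend to the nonlinear
equation. Twistor methods and dualities were brought to bear in
\cite{APV,BKNPP,APP}, and led to the general one-instanton metric of
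Alexandrov and Bendriss \cite{AB}. A multi-instanton construction was
proposed in \cite{ABa1}, but it is not consistent beyond one instanton,
as explained in \cite{AB}. Membranes are better understood, since they
preserve the shift of $\sigma$ \cite{APSV,ABa2}. Their contributions are
weighted by integers $\Omega$, which also count BPS black holes of type
IIB on the same CY, and which enter the metric as input. Pioline and
Vandoren \cite{PV} observed that the growth of $\Omega$ expected from
black hole entropy makes the membrane series diverge. They suggested
that the resulting ambiguity is cancelled by fivebrane--anti-fivebrane
pairs.

In this paper we treat the full nonlinear problem at weak coupling. We
call a metric $g$ \emph{admissible} if it has the following properties.
It is defined for large $r$ and is invariant under the discrete
Heisenberg group of shifts of $\chi,\varphi,\sigma$. It is self-dual
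Einstein, with the same orientation and scalar curvature as $g_0$.
Finally, $g-g_0$ and all its derivatives decay faster than any power of
$g_s$. We show that every admissible metric has a well-defined amplitude
$C\in\mathbb C$ for the correction \eqref{DTV} with $k=1$, and a
well-defined membrane instanton number $\Omega(p)$ for every primitive
charge $p$. Our two results are the following.

\begin{itemize}
\item[(A)] Every finite superposition of the one-instanton modes of
section~\ref{s:lin} is the first term of a convergent series whose sum
is an admissible metric. Every value of $C$ is realized by an admissible
metric.
\item[(B)] For every admissible metric, as the primitive charge $p$
tends to infinity,
\begin{equation}\label{main}
 \Omega(p)=\Big(16\pi^2|C|^2+O(S^{-1/2})\Big)\,S^{\,2-2c}\,\e^{S}\ ,
\end{equation}
where $S=\pi|Z_p|^2$ and $Z_p$ is the central charge.
\end{itemize}

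The exponent $S$ is the Bekenstein-Hawking entropy. The power
$2-2c=2+h_{1,1}/12$ is the coefficient of the logarithmic correction
that Sen computed from one-loop determinants near the horizon
\cite{Sen}. No property of black holes is used in the derivation. The
idea that fivebrane pairs are tied to the growth of $\Omega$ is due to
\cite{PV}, where that growth is assumed. Here we derive it.

On the mathematical side, asymptotics on complex hyperbolic cusps have
been obtained for K\"ahler-Einstein metrics in \cite{FHJ}, and self-dual
Einstein cusps with a Killing vector were constructed in \cite{LL}. Our
metrics need not have either structure. We also need estimates that are
uniform in the Fourier mode, because the mode $p$ is generated at
$r\approx S$.

Section~\ref{s:setup} sets up the field equation, and
section~\ref{s:lin} gives its linearized solutions. In
section~\ref{s:sum} we define the amplitudes and derive an exact sum rule
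for $\Omega$. Result (A) is proved in section~\ref{s:exact} and result
(B) in section~\ref{s:growth}. The estimates on which they rest are
derived in four appendices.

\section{The universal hypermultiplet at weak coupling}\label{s:setup}

We use the abbreviations
\begin{gather}
 \rho=r+c\ ,\qquad R=r+2c\ ,\qquad t=2\sqrt\rho\ ,\qquad u=\rho+c\ln\rho\ ,\notag\\
 \zeta=\chi+\I\varphi\ ,\qquad\theta=\d\sigma+\chi\,\d\varphi\ ,\qquad
 \eta=\d u+\I\theta\ ,
\end{gather}
so that $\d u=R\,\d r/\rho$ and $\d\eta=-\half\d\zeta\wedge\d\bz$. With
$X_1=\p_\chi$ and $X_2=\p_\varphi-\chi\p_\sigma$, the vector fields dual
to $\eta$ and $\d\zeta$ are
\begin{equation}
 D=\half(\p_u-\I\p_\sigma)\ ,\qquad Z=\half(X_1-\I X_2)\ ,\qquad
 [Z,\bar Z]=-\tfrac\I2\p_\sigma\ .
\end{equation}
The symbol $\lesssim$ means an inequality up to a constant. The letters
$K$ and $\delta$ denote positive constants whose values may change from
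line to line.

\head{Charges}

Let $x=(\chi,\varphi)$ and $\tilde\sigma=\sigma+\half\chi\varphi$. The
discrete Heisenberg group is generated by $\sigma\to\sigma+2\pi$ and by
\begin{equation}\label{Heis}
 x\to x+\ell\ ,\qquad\tilde\sigma\to\tilde\sigma-\half\,\ell\times x\ ,
\end{equation}
for two vectors $\ell=\ell_1,\ell_2$ with $\ell_1\times\ell_2=2\pi$. The
ratio of $\ell_2$ to $\ell_1$, as complex numbers, is the period $\tau$
of the CY. The slices of constant $r$ are then copies of a compact
nilmanifold $\cN$. We normalize integrals over $\cN$ so that
$\theta\wedge\d\chi\wedge\d\varphi$ has integral one.

Functions on $\cN$ decompose into modes with $\p_\sigma=-\I k$ and
$X_1^2+X_2^2=-\lambda$. The \emph{neutral} modes, $k=0$, are
$\e^{\I p\cdot x}$ with $\lambda=|p|^2$. Here $p\cdot x=\ell\times x$ and
$\ell=m\ell_1+n\ell_2$. The charge $p$ is primitive if the integers $m,n$
are coprime. We set
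\begin{equation}
 S=\frac{|p|^2}4=\frac{\pi|m+n\tau|^2}{2\,\mathrm{Im}\,\tau}=\pi|Z_p|^2\ ,
 \qquad\epsilon_p=(-1)^{mn}\ .
\end{equation}
The \emph{charged} modes, $k\neq0$, are Landau levels $\vartheta_{k,n}$
with $\lambda=|k|(2n+1)$ and multiplicity $|k|$. For $k>0$ the operator
$Z$ lowers $n$, and $\bar ZZ=-kn/2$. We write $\vartheta$ for the
normalized mode $\vartheta_{1,0}$. If $\ell_2$ lies along the $\varphi$
axis, $\vartheta$ is a sum over quantized $\chi_0$ of the Gaussians in
\eqref{DTV}.

The Fourier coefficients of $|\vartheta|^2$ will be needed below. The
flow of $\ell\cdot X$ differs from \eqref{Heis} by the shift
$\ell\times x$ of $\sigma$, and \eqref{Heis} belongs to the group up to a
shift of $\sigma$ by $\pi mn$. Hence
$\e^{\ell\cdot X}\vartheta=\epsilon_p\e^{-\I p\cdot x}\vartheta$. Normal
ordering the exponential and using $Z\vartheta=0$ gives
\begin{equation}\label{theta2}
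 \big(|\vartheta|^2\big)_p=\epsilon_p\langle\vartheta,\e^{\ell\cdot X}\vartheta\rangle
 =\epsilon_p\,\e^{-S}\ .
\end{equation}

\head{The field equation}

We describe the metric by its SU(2) connection, which consists of a
complex one-form $A$ and a real one-form $B$. The curvatures are
\begin{equation}
 F=\d A-\I B\wedge A\ ,\qquad G=\d B-\tfrac\I2A\wedge\bar A\ .
\end{equation}
With a parameter $s$ on the unit circle, define
\begin{equation}
 \cA=\frac A{2s}-\I B+\frac{s\bar A}2\ ,\qquad
 \cF=\frac F{2s}-\I G+\frac{s\bar F}2\ .
\end{equation}
For a self-dual Einstein metric the curvatures are proportional to the
quaternionic two-forms, so that
\begin{equation}\label{eom}
 \cE\equiv\cF\wedge\cF=0\qquad\text{for all }s\ .
\end{equation}
Conversely, suppose that \eqref{eom} holds and $G\wedge G\neq0$. Then the
metric whose quaternionic two-forms are $-2\,\mathrm{Re}F$,
$-2\,\mathrm{Im}F$ and $-2G$ is self-dual Einstein
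\cite{CJD}; see also \cite[section 2]{Fine}. For connections close to the
one below its scalar curvature is $-6$, as for $g_0$. The metric $g_0$
corresponds to
\begin{align}
 A_0&=\frac{\sqrt\rho}r\,\d\zeta\ ,&
 F_0&=-\frac{\sqrt\rho}{2r^2}\,\eta\wedge\d\zeta\ ,\notag\\
 B_0&=\frac\theta{2r}\ ,&
 G_0&=-\frac\I{4r^2}\Big(\frac\rho R\,\eta\wedge\be+R\,\d\zeta\wedge\d\bz\Big)\ .
\end{align}
Writing $\cA=\cA_0+a$, we split \eqref{eom} as
$\cE_1(a)+\cE_{\rm nl}(a)=0$. The first term is linear, and the second is
a polynomial in $a$ and $\d a$ with terms of degree two to four. For a
metric $g=g_0+h$ we use the frame obtained from the symmetric square
root of $g_0^{-1}g$. Then $a$ is an analytic function of $h$ and
$\nabla h$.

\section{Instantons at linear order}\label{s:lin}

General linear deformations can be written as twistor integrals
\cite{APV,AB}. Here we need them in a closed form. A diffeomorphism $v$
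shifts $A$ by $\iota_vF_0$, and can be used to remove the $\eta$ and
$\d\zeta$ components of $\delta A$. We therefore put
\begin{equation}\label{comp}
 \delta A=\frac{\sqrt\rho}r(\mu\,\d\bz+\alpha\,\be)\ ,\qquad
 \delta\bar A=\frac{\sqrt\rho}r(\tilde\mu\,\d\zeta+\tilde\alpha\,\eta)\ ,\qquad
 \delta B=\kappa\ .
\end{equation}
In a sector of fixed charge $k$, the tilded and untilded fields are
independent. The linearizations of $F\wedge F=0$, $F\wedge G=0$ and
$F\wedge\bar F=2G\wedge G$ are
\begin{gather}
 \bar D\mu-\bar Z\alpha=0\ ,\label{L1}\\
 RD\alpha+\frac12\Big(1+\frac\rho R\Big)\alpha+\frac\rho R(Z\mu+\I\kappa_{\bz})
 +2\I r(\bar D\kappa_{\bz}-\bar Z\kappa_{\be})=0\ ,\label{L2}\\
 R(D\kappa_{\be}-\bar D\kappa_\eta)+\frac\rho R(Z\kappa_{\bz}-\bar Z\kappa_\zeta)
 +\frac\rho2\Big(\frac1R+\frac1r\Big)(\kappa_{\be}-\kappa_\eta)=0\ ,\label{L3}
\end{gather}
together with the conjugates of the first two. Equation \eqref{L1} also
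holds before the diffeomorphisms are fixed. An SU(2) rotation with
parameters $\beta,\tilde\beta,\gamma$, followed by the diffeomorphism
that restores \eqref{comp}, gives in particular
\begin{gather}
 \delta\mu=\bar Z\beta\ ,\qquad\delta\alpha=\bar D\beta\ ,\qquad
 \delta\tilde\mu=Z\tilde\beta\ ,\qquad\delta\tilde\alpha=D\tilde\beta\ ,\notag\\
 \delta\kappa_\eta=D\gamma+\frac\rho{2rR}(\gamma+\I\bar Z\tilde\beta)\ ,\qquad
 \delta\kappa_{\bz}=\bar Z\gamma+\frac\I{4r}(1+2RD)\beta\ .\label{gauge}
\end{gather}

\head{Fivebranes}

Take $k>0$ and $\kappa=\tilde\mu=\tilde\alpha=0$. The remaining equations
are
\begin{equation}\label{Dirac}
 \p_\rho(\e^{ku}\mu)=\frac{2\e^{ku}}{\rho^2}\,\bar Z(\rho R\alpha)\ ,\qquad
 \p_\rho(\e^{-ku}\rho R\alpha)=-2\rho\,\e^{-ku}Z\mu\ .
\end{equation}
Eliminating $\alpha$ gives Kummer's equation for $\e^{ku}\mu$. The
decaying solutions are
\begin{equation}\label{five}
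 \mu=\e^{-ku}\,U(n,2-2kc,2k\rho)\,\vartheta_{k,n}
 \ \sim\ (2k\rho)^{-n}\,\e^{-ku}\,\vartheta_{k,n}\ ,
\end{equation}
with $\alpha$ determined by \eqref{L1}. Anti-instantons are the complex
conjugates.

The dominant mode has $n=0$, $U=1$ and $\alpha=0$. It leaves $G$
unchanged at first order and replaces $\d\zeta$ in $F_0$ by
$\d\zeta+(1+2kr)\mu\,\d\bz$. Thus
\begin{equation}
 \delta g=\frac R{r^2}\big[-Y(\d\chi^2-\d\varphi^2)+2\tilde Y\d\chi\,\d\varphi\big]\ ,
 \qquad Y-\I\tilde Y=-2(1+2kr)\,\mu\ .
\end{equation}
This is \eqref{DTV}, completed to all orders in $g_s$. By \eqref{gauge},
the lowest Landau level of $\mu$ is gauge invariant. A single-valued
variation of Przanowski's potential has $\mu=0$, so it does not contain
this mode. This is why we work with the connection.

\head{Membranes}

The neutral modes do come from Przanowski's potential
$\mathsf h=\ln(\rho/r^2)$. With $\delta\mathsf h=f/r$ they are
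\cite{ASV,APV}
\begin{equation}\label{mem}
 \delta A=\half\,\delta\mathsf h\,A_0\ ,\qquad
 \delta B=\tfrac\I2(\p-\bar\p)\,\delta\mathsf h\ ,\qquad
 f=n_p\,K_0(|p|t)\,\e^{\I p\cdot x}\ ,
\end{equation}
where $\p=\eta D+\d\zeta Z$.

To normalize $n_p$, recall that the contact potential is the moment map
$\mathsf r=-1/\p_u\mathsf h$ of $\p_\sigma$, and that the Toda variable
is $\mathsf r^2\e^{\mathsf h}$ \cite{ASV,ABa2}. At fixed $\mathsf r$ the
latter changes by $\rho\,\p_\rho f$. At fixed Toda variable we therefore
have
\[
 \delta\mathsf r=\half\,n_p\,|p|t\,K_1(|p|t)\,\e^{\I p\cdot x}\ .
\]
The membrane correction of \cite{APSV} is given in
\cite[(2.19), (2.23)]{AB}. Our $r$ and $c$ are $4\pi$ times those of
\cite{AB}, and for primitive $p$ that correction reads
$\delta\mathsf r=\epsilon_p\Omega(p)\,|p|t\,K_1(|p|t)\,\e^{\I p\cdot x}/8\pi^2$.
Hence
\begin{equation}\label{nOmega}
 \Omega(p)=4\pi^2\epsilon_p\,n_p\ .
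\end{equation}
For a general admissible metric we take this as the definition of
$\Omega(p)$. We do not assume that it is an integer.

\section{Instanton amplitudes and a sum rule}\label{s:sum}

To extract $n_p$ from a nonlinear solution we use a flux that is
conserved at linear order. On the product of the moduli space with the
circle $|s|=1$, consider the contact form $\cX=r(\d s/s+\cA)$. It
satisfies
\begin{equation}\label{contact}
 \cX\wedge\d\cX\wedge\d\cX=r^3\,\frac{\d s}s\wedge\cE\ .
\end{equation}
The same five-form underlies the twistor action of \cite{MW}. In the
background,
\begin{equation}
 \d\cX_0=\tfrac14\,\d\xi\wedge\d\tilde\xi\ ,\qquad\xi=\zeta+ts\ ,\qquad
 \tilde\xi=\bz-t/s\ .
\end{equation}
The linearization of the left side of \eqref{contact} is therefore
$2\cX_0\wedge\d\cX_0\wedge\d(ra)$. Moreover $H\cX_0\wedge\d\cX_0$ is
closed for any holomorphic $H(\xi,\tilde\xi)$. Write
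$\mathsf p=p_1+\I p_2$ and $s=\I\e^{\I\varpi}\mathsf p/|p|$, and choose
\begin{equation}
 H_p=\e^{-\frac\I2(\bar{\mathsf p}\xi+\mathsf p\tilde\xi)}
 =\e^{-\I p\cdot x}\,\e^{|p|t\cos\varpi}\ .
\end{equation}
The flux through the slice at $t$ is defined as
\begin{equation}\label{flux}
 J_p(t)=8\int_0^{2\pi}\frac{\d\varpi}{2\pi}\int_\cN r^3H_p\,\cF_0\wedge a\ .
\end{equation}
Stokes' theorem, applied to $H_p\cX_0\wedge\d\cX_0\wedge ra$, gives
\begin{equation}\label{Stokes}
 J_p(t_2)-J_p(t_1)=4\int_0^{2\pi}\frac{\d\varpi}{2\pi}
 \int_{[t_1,t_2]\times\cN}r^3H_p\,\cE_1(a)\ ,
\end{equation}
with the orientation $\d r\wedge\theta\wedge\d\chi\wedge\d\varphi$.

A linear gauge transformation has constant flux by \eqref{Stokes}. Its
parameter can be cut off in $t$, so this flux is zero. For the membrane
mode \eqref{mem} one finds on a slice
\[
 r^3\cF_0\wedge a=\frac t8\,\big(|p|\cos\varpi\,f-\p_tf\big)\,
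 \theta\wedge\d\chi\wedge\d\varphi\ ,
\]
so that $J_p=n_p\,|p|t\,(I_0K_1+I_1K_0)=n_p$.

\head{The amplitudes}

We say that $h=g-g_0$ is \emph{regular} if it is $O(\e^{-\delta t})$ and
the following two conditions hold, with all derivatives and for all
$z,\varepsilon>0$.
\begin{itemize}
\item[(R1)] The modes with $k\neq0$, together with the neutral modes
with $|q|\geq z$, sum to $O(\e^{-(z-\varepsilon)t})$.
\item[(R2)] The modes with $k\neq0$ sum to $O(\e^{-t^2/4+\varepsilon t})$.
\end{itemize}
These are the usual bounds on instanton actions. We do not assume them:
in section~\ref{s:exact} we show that every admissible metric is regular
in suitable coordinates. For a regular metric we define
\begin{equation}\label{amps}
 n_p=\lim_{t\to\infty}J_p(t)\quad(p\text{ primitive})\ ,\qquad
 C=\lim_{t\to\infty}\e^u\langle\vartheta,\mu\rangle\ .
\end{equation}

Both limits exist. If $p=q_1+q_2$ is primitive and $q_1,q_2\neq0$, then
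$|q_1|+|q_2|-|p|$ has a positive lower bound. By (R1), the $p$-th mode of
$\cE_{\rm nl}$ is then $O(\e^{-(|p|+\delta_p)t})$ with $\delta_p>0$, and
\eqref{Stokes} converges. In particular, multi-membrane terms do not
contribute to the limit, and $n_p$ is the coefficient of the
one-instanton mode \eqref{mem}. Next, project \eqref{L1} with its
nonlinear source onto $\vartheta$. By (R2) this gives
\begin{equation}\label{Cflow}
 \p_u\big(\e^u\langle\vartheta,\mu\rangle\big)=O(\e^{-\delta t})\ .
\end{equation}
Appendix~\ref{a:coord} shows that the amplitudes do not depend on the
choice of coordinates.

Combining \eqref{Stokes} with the field equation, we obtain the exact sum
rule
\begin{equation}\label{sumrule}
 n_p=J_p(t_1)-4\int_0^{2\pi}\frac{\d\varpi}{2\pi}
 \int_{[t_1,\infty)\times\cN}r^3H_p\,\cE_{\rm nl}(a)\ .
\end{equation}
For fixed $t_1$ the first term is only $O(\e^{|p|t_1})$. Any faster
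growth of $n_p$ must come from the nonlinear terms.

\section{Exact metrics}\label{s:exact}

\head{Existence}

Regard $\cE_1$, divided by the volume form, as an operator $\cD$ from
connections to traceless symmetric $3\times3$ matrices $\Psi$. Up to
normalization, $\cD^*\Psi=\d_{\cA_0}^*(\Psi_{ij}F_0^j)$, where $F_0^j$
are the three real curvatures. For any vector $v$ the one-forms
$\iota_vF_0^j$ are orthogonal and of equal length. Hence $\cD\cD^*$ has
the principal symbol of the Laplacian.

Let $a_{\rm lin}$ be a real finite combination of the modes \eqref{five}
and \eqref{mem}, and set $a=a_{\rm lin}+\cD^*\Psi$. The field equation
becomes a second-order equation for $\Psi$ of the type treated in
appendix~\ref{a:est}. We solve it for $t\geq t_0$, with the weight
$\e^{\delta t}$ on neutral modes and $t^{-N}\e^{t^2/4}$ on charged modes.
Here $\delta$ is a quarter of the length of the shortest nonzero charge,
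and $N$ is large. These weights satisfy \eqref{gap} and \eqref{sub}, with
$y=0$ and $\Theta=\e^{\delta t}$.

The norm of $a_{\rm lin}$ tends to zero as $t_0\to\infty$, uniformly for
bounded complex coefficients. For large $t_0$ the iteration of
appendix~\ref{a:est} therefore converges. Each iterate is a polynomial in
the coefficients of $a_{\rm lin}$, so the limit is a convergent power
series in them, and its linear term is $a_{\rm lin}$. Interior elliptic
estimates for $\Psi$ and $\p_\sigma\Psi$ give the same decay for all
derivatives, up to powers of $t$. The resulting metric is admissible and
satisfies (R2).

Now take for $a_{\rm lin}$ the mode $\mu=C_0\,\e^{-u}\vartheta$ plus its
conjugate, with $C_0$ in a fixed disc. The term of the series
proportional to $C_0^j\bar C_0^l$ has charge $j-l$, and describes $j$
instantons and $l$ anti-instantons. By \eqref{alg}, the norm of $\Psi$ is
$O(t_0^K\e^{-\delta t_0})$. Integrating \eqref{Cflow} from $t_0$ gives
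$C=C_0+O(t_0^K\e^{-\delta t_0})$, where the error is uniform and
continuous in $C_0$. By Brouwer's theorem any prescribed $C$ is attained
once $t_0$ is large. This proves (A).

\head{Bounds on a general solution}

To use \eqref{sumrule} at large $p$, we must control Fourier modes with
$|p|$ of order $t$. We do so by continuing the RR fields to imaginary
values of order $t$. For a unit vector $\hat e$, the operator
$\e^{\I y\,\hat e\cdot X}$ evaluates a function on $\cN$ at a complex
point, and so it respects products. Define
\begin{equation}\label{ynorm}
 \|f\|_y^2=\int\frac{\d\hat e}{2\pi}\,\big\|\e^{\I y\,\hat e\cdot X}f\big\|_{L^2(\cN)}^2
 =\sum_{\rm modes}W(y)\,|f_{\rm mode}|^2\ .
\end{equation}
The average over $\hat e$ makes the norm diagonal in the modes, with
\begin{equation}\label{W}
 W=I_0(2|q|y)\quad(k=0)\ ,\qquad
 W=\e^{|k|y^2}L_n(-2|k|y^2)\quad(k\neq0)\ .
\end{equation}
This is Gutzmer's formula; compare \cite{Th}. The second expression is
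the diagonal matrix element of the oscillator displacement operator
$\e^{2\I y\,\hat e\cdot X}$, and it is independent of $\hat e$ even
before averaging.

Let $a^{(0)}$, $a^{(\pm1)}$ and $a^{(\geq2)}$ be the parts of $a$ with
$k=0$, $k=\pm1$ and $|k|\geq2$. In appendix~\ref{a:gen} we prove that
every admissible metric satisfies, in harmonic coordinates,
\begin{equation}\label{B1}
 \|a^{(0)}\|_{t/2}\lesssim\e^{-\delta t}\ ,\qquad
 \|a^{(\pm1)}\|_{t/2}\lesssim t^K\e^{-t^2/8}\ ,\qquad
 \|a^{(\geq2)}\|_{t/2}\lesssim t^K\e^{-t^2/6}\ .
\end{equation}
The individual neutral modes obey
\begin{equation}\label{B2}
 |a_q|\lesssim\frac{\e^{-\Phi(|q|,t)+K\ln^2t}}{(1+|q|)^3}\ ,\qquad
 \Phi(z,t)=\begin{cases}zt-z^2/4\ ,&z\leq t\ ,\\[2pt]
 zt/2+t^2/4\ ,&z\geq t\ .\end{cases}
\end{equation}
The same bounds hold for $h$ and for any fixed number of derivatives.
They imply (R1) and (R2).

In the unit-charge sector we need the exact power of $t$. Let $a_C$ be
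the mode $\mu=C\e^{-u}\vartheta$. Appendix~\ref{a:unit} shows that
\begin{equation}\label{B3}
 a^{(1)}=a_C+a'+(\text{linear gauge transformation})\ .
\end{equation}
The gauge parameter obeys the second bound in \eqref{B1}. The Landau
levels of the remainder, in an orthonormal frame of $g_0$, obey
\begin{equation}\label{B4}
 \sum_n\|(\nabla^ja')_n\|_{t/2}\lesssim t^{2j-1}\,\e^{-u+t^2/8}\ ,\qquad j=0,1\ .
\end{equation}
The mode $a_C$ obeys \eqref{B4} with $t^{2j}$ in place of $t^{2j-1}$.

\section{The growth of the membrane instanton numbers}\label{s:growth}

We now evaluate the sum rule \eqref{sumrule} for large primitive $p$.
The average of $|H_p|$ over $\varpi$ is $I_0(|p|t)$, and the integral
over $\cN$ selects the $p$-th Fourier mode of $\cE_{\rm nl}$. We first
compute the leading term and then bound all the others.

\head{The fivebrane--anti-fivebrane pair}

For $a=a_C+\bar a_C$ the curvatures are exactly
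\begin{equation}
 F=F_0-\frac{\sqrt\rho}r\Big(1+\frac1{2r}\Big)\mu\;\eta\wedge\d\bz\ ,\qquad
 G=G_0+\frac{\I\rho}{2r^2}\,|\mu|^2\,\d\zeta\wedge\d\bz\ .
\end{equation}
They satisfy $F\wedge F=F\wedge G=0$, and the rest of the field equation
is
\begin{equation}\label{pair}
 \cE=\half F\wedge\bar F-G\wedge G
 =-\frac{2R}{r^2}\,|\mu|^2\Big[\Big(1+\frac1{2r}\Big)^2-\frac\rho{2r^2R}\Big]
 \d r\wedge\theta\wedge\d\chi\wedge\d\varphi\ .
\end{equation}
Using \eqref{theta2} and $\e^{-2u}=\rho^{-2c}\e^{-2\rho}$, its
contribution to $n_p$ is
\begin{equation}
 8|C|^2\epsilon_p\,\e^{-S}\int^\infty\!\d\rho\,\big(1+O(\rho^{-1})\big)\,
 \rho^{2-2c}\,\e^{-2\rho}\,I_0\big(4\sqrt{S\rho}\,\big)\ .
\end{equation}
Term by term integration gives
$\int_0^\infty\e^{-2\rho}I_0(4\sqrt{S\rho})\,\d\rho=\half\e^{2S}$. The
integrand is peaked at $\rho=S$, that is at $t=|p|$, with a width of
order one in $t$. By Laplace's method the contribution is
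\begin{equation}\label{lead}
 4|C|^2\epsilon_p\,S^{2-2c}\,\e^S\,\big(1+O(S^{-1/2})\big)\ .
\end{equation}

\head{Other terms with fivebranes}

A neutral monomial in $\cE_{\rm nl}$ that has one charged factor has at
least two. Suppose first that it is not bilinear in $a^{(1)}$ and
$a^{(-1)}$. By \eqref{B1} and \eqref{prod}, its norm
$\|\cdot\|_{t/2}$ is $O(\e^{-t^2/4-\delta t})$. Since
$|f_p|\leq I_0(|p|t)^{-1/2}\|f\|_{t/2}$, it contributes at most
\begin{equation}\label{small}
 \int\d t\ t^K\e^{|p|t/2-t^2/4-\delta t}\lesssim\e^{S-\delta|p|/2}\ .
\end{equation}

Next we insert \eqref{B3} in the bilinear term $\cE_2$. Let $\omega$
denote a gauge parameter, acting by Lie derivative and SU(2) rotation.
The covariance of $\cE$, expanded to first order in a perturbation $b$,
gives
\[
 2\,\cE_2(\delta_\omega\cA_0,b)=\omega\cdot\cE_1(b)-\cE_1(\omega\cdot b)\ .
\]
In our case $b$ has charge $\pm1$ and solves the linearized equation up
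to $O(\e^{-t^2/8-\delta t})$. The first term is thus bounded by
\eqref{small}. By \eqref{Stokes} the second is a boundary term, which
vanishes at infinity and is $O(\e^{|p|t_1})$ at $t_1$.

It remains to bound the bilinear terms that contain $a'$. For $f,f'$ of
charges $\pm1$, continue in the direction $\hat e=-p/|p|$ with $y=t/2$.
The Cauchy-Schwarz inequality gives
\[
 |(ff')_p|\leq\e^{-|p|t/2}\sum_n\|f_n\|_{t/2}\sum_n\|f'_n\|_{t/2}\ .
\]
The term $\cE_2$ is bounded by $(|a|+|\nabla a|)^2$ times the volume
form, and the latter is of order
$r^{-3}\d r\wedge\theta\wedge\d\chi\wedge\d\varphi$. By \eqref{B4} these
terms contribute at most
\begin{equation}
 \int\d\rho\ t^{-1}\rho^{2-2c}\,I_0(|p|t)\,\e^{-|p|t/2-t^2/4}
 \lesssim S^{3/2-2c}\,\e^S\ .
\end{equation}

\head{Terms with membranes only}

The function $\Phi$ in \eqref{B2} is increasing and concave in $z$, with
$\p_z\Phi=t-\half\min(z,t)$, and it vanishes at $z=0$. It is therefore
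subadditive. It also satisfies
\begin{equation}
 |p|t-\Phi(|p|,t)=S-\tfrac14\max(|p|-t,0)^2\ .
\end{equation}
The region $t\leq|p|/2$ thus contributes $O(\e^{S-\delta|p|^2})$.

For $t\geq|p|/2$, let $p=q_1+q_2$ with $0<|q_1|\leq|q_2|$, so that
$|q_2|\geq|p|/2$. The formula for $\p_z\Phi$ gives
\[
 \Phi(|q_1|,t)+\Phi(|q_2|,t)-\Phi(|q_1|+|q_2|,t)\geq\delta|p|\ .
\]
If $q_1$ is not parallel to $p$, then $|q_1\times p|\geq2\pi$, and so
$|q_1|+|q_2|\geq(|p|^2+16\pi^2/|p|^2)^{1/2}$. If it is parallel,
primitivity gives $|q_1|+|q_2|\geq3|p|$. Since $\p_z\Phi\geq t/2$, in
both cases
\begin{equation}\label{gain}
 \Phi(|q_1|,t)+\Phi(|q_2|,t)-\Phi(|p|,t)\geq\delta\big(|p|+t/|p|^3\big)\ .
\end{equation}

Every monomial in the neutral modes gains at least this much. Indeed,
pick a factor with nonzero charge. If its charge differs from $p$, apply
\eqref{gain} and subadditivity. If it equals $p$, the other factors
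supply $\e^{-\delta t}$. The sums over charges converge by \eqref{B2}.
Finally, $|p|+t/|p|^3\geq t^{1/4}$, so half of the gain absorbs
$K\ln^2t$ and makes the integral converge. These terms are therefore
$O(\e^{S-\delta|p|})$.

Collecting all contributions and using \eqref{nOmega}, we arrive at
\begin{equation}
 \Omega(p)=\Big(16\pi^2|C|^2+O(S^{-1/2})\Big)\,S^{2-2c}\,\e^S\ ,
\end{equation}
which is (B).

\head{Comparison with black holes}

If $C\neq0$, then $\Omega(p)$ is positive for all large primitive $p$,
and
\begin{equation}\label{entropy}
 \ln\Omega(p)=S+\Big(2+\frac{h_{1,1}}{12}\Big)\ln S+\ln\big(16\pi^2|C|^2\big)
 +O(S^{-1/2})\ .
\end{equation}
For $N=2$ black holes with $n_V$ vector multiplets and $n_H$
hypermultiplets, Sen found the entropy
$S+\frac1{12}(23+n_H-n_V)\ln S+O(1)$ \cite[(1.1)]{Sen}. Type IIB on the
rigid CY has $n_V=0$ and $n_H=h_{1,1}+1$, so the two results agree. The
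sign also agrees with the positivity expected for the index of a
single-centered black hole \cite{Sen2}. The sign $\epsilon_p$ in the
membrane amplitude is supplied by the theta function in \eqref{theta2}.

There are three further consequences. First, no admissible metric has
instanton numbers that grow faster than $S^{2-2c}\e^S$ along primitive
charges. Second, if $\Omega$ does grow at this rate, then $C\neq0$, and
the constant term in the entropy determines $|C|$. Third, the correction
\eqref{DTV} with $k=1$ has no completion by fivebranes alone. If $g-g_0$
decayed faster than $\e^{-z/g_s}$ for every $z$, then (R1) would hold
with all $n_p=0$, and \eqref{main} would force $C=0$.

\section{Conclusions}

We have shown that the fivebrane correction of \cite{DTV} extends to
exact quaternion-K\"ahler metrics at weak coupling. In every such
extension, fivebrane--anti-fivebrane pairs generate membrane instantons
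whose numbers grow according to \eqref{entropy}. The membrane series
then diverges for every value of $g_s$, as anticipated in \cite{PV},
although the metric itself is smooth.

The analysis has several limits. We have not computed $C$ in string
theory, nor shown independently that it is nonzero. The identification
of $\Omega$ with a BPS index relies on the membrane formula of
\cite{APSV}. We have treated only primitive charges, and we have said
nothing about strong coupling. The existence result does not select the
physical metric among the admissible ones, whereas \eqref{main} holds for
all of them.

The leading term in the sum rule is a Fourier transform of the modulus
squared of the fivebrane wave function. This resembles the formula of
Ooguri, Strominger and Vafa \cite{OSV,DM}, particularly since that wave
function has been related to the topological string \cite{APP}. It would
be interesting to extend the sum rule to $h_{1,2}>0$, and to compare it
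with the growth of enumerative invariants studied in \cite{AKP}.

\appendix

\section{Weighted estimates}\label{a:est}

Let $E_0=\p_t$, $E_{1,2}=X_{1,2}$ and $E_3=V\p_\sigma$, where
$V=R/\sqrt\rho=t/2+2c/t$. The frame $(r/\sqrt R)E_a$ is orthonormal for
$g_0$, and in it the connection and curvature coefficients are bounded
functions of $t$. Any Laplace-type operator built from $g_0$ is therefore
$r^2/R$ times $\Box-\cL$, with
\begin{equation}
 \Box=\sum_aE_a^2=\p_t^2-\omega^2\ ,\qquad\omega^2=\lambda+k^2V^2\ ,\qquad
 \cL=t^{-1}L^aE_a+t^{-2}L\ .
\end{equation}
The matrices $L^a$ and $L$ depend only on $t$ and are bounded with all
derivatives. Our equations have the form
\begin{equation}\label{model}
 \Box f=\cL f+\cQ(f)+\cS\ .
\end{equation}
Here $\cS$ is a source, and $\cQ$ is a convergent power series of order
at least two in $t^K(f,Ef,E^2f)$, with coefficients of the same kind. It
may also contain given fields that are small in the norms below.

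Assign to each mode a Lipschitz weight $\e^{\Lambda(t)}$, and define
\begin{equation}
 \nm f_m^2=\sum_{\rm modes}\ \sum_{j\leq m}\int_{t_0}^\infty\d t\,
 (1+\omega)^{2(m-j)}\,|\p_t^jf|^2\,\e^{2\Lambda}\ ,\qquad m\geq8\ .
\end{equation}
We use weights of the form
\begin{equation}\label{weight}
 \e^\Lambda=\Theta(t)\,W(y(t))^{1/2}\,\e^{\psi}\ ,\qquad0\leq y\leq t/2\ ,
\end{equation}
where $\psi$ depends on $t$ and on the mode, but not on the Landau level.

We need two properties of $W$. First, $W''+W'/y=4(\lambda+k^2y^2)W$. The
Riccati equation for $W'/W$ then gives
\begin{equation}\label{Wp}
 0\leq W'/W\leq2\sqrt{\lambda+k^2y^2}\ .
\end{equation}
Second, $W$ increases with $n$, and the Laguerre recurrence gives
$|k|(n+1)W_{n+1}\leq(\lambda+2k^2y^2)W_n$. Hence, in the norm
$\|\cdot\|_y$, the derivatives $E_1,E_2,E_3$ taken together are
equivalent to multiplication by $\omega$.

\head{The linear problem}

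For $\omega\neq0$, let $\Box^{-1}$ be the decaying solution with a
Dirichlet condition at $t_0$. For the constant mode, let it be the double
integral from infinity. Suppose that
\begin{equation}\label{gap}
 |\Lambda'|\leq\omega-\frac Mt-\frac\omega{t^2}\quad(\omega\neq0)\ ,\qquad
 \Lambda'\geq\frac Mt\quad(\omega=0)\ ,
\end{equation}
with $M$ large compared with $m$, and $t_0\geq M$. Then
\begin{equation}\label{lin}
 \nm{t^{-2}\Box^{-1}w}_{m+2}\lesssim\nm w_m\ ,\qquad
 \nm{\cL\Box^{-1}w}_m\lesssim M^{-1}\nm w_m\ ,
\end{equation}
with constants independent of $M$, $t_0$ and the weight.

The proof is Agmon's \cite{Ag}. For $\omega\neq0$ and $\Box f=w$,
integration by parts gives
\begin{equation}\label{Agmon}
 \int\Big(|(\e^\Lambda f)'|^2+(\omega^2-\Lambda'^2)\,|\e^\Lambda f|^2\Big)
 =-\mathrm{Re}\int\e^{2\Lambda}\bar fw\ .
\end{equation}
One first truncates $\Lambda$ at a constant and then removes the
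truncation. Let $\nu$ be either $M/2t$ or $\omega/t^2$. Since
$|\omega'/\omega|\leq2/t$, we may multiply the weight by fixed powers of
$\omega$ and $t$ and still have $\omega^2-\Lambda'^2\geq\omega\nu$. The
multiplier $(\omega\nu)^{1/2}\omega^m$ in \eqref{Agmon}, followed by the
multiplier $\nu\omega^m$, gives the $L^2$ bounds
\[
 \|\nu\,\omega^{m+1}\e^\Lambda f\|+\|\nu\,\omega^m\e^\Lambda f'\|
 \lesssim\|\omega^m\e^\Lambda w\|\ .
\]
Higher $t$-derivatives follow from $f''=\omega^2f+w$. The two choices of
$\nu$ yield the two estimates in \eqref{lin}. For the constant mode,
apply Hardy's inequality
$\|t^{-1}\e^\Lambda f\|\lesssim M^{-1}\|\e^\Lambda f'\|$ twice.

\head{Products}

Regard $\e^{\I y\,\hat e\cdot X}f$ as a function on the four-manifold
$\cN\times S^1$. Its derivatives are continuations of $X_1f$, $X_2f$ and
$\p_\sigma f$, with coefficients polynomial in $y$. The Sobolev
inequality and \eqref{ynorm} therefore give
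\begin{equation}\label{prod}
 \|ff'\|_y\lesssim t^K\,\|(1+\omega)^3f\|_y\,\|f'\|_y\ .
\end{equation}
Assume that the function $\psi$ in \eqref{weight} takes a value $\psi_q$
on neutral modes, $\psi_{(1)}$ for $|k|=1$ and $\psi_{(2)}$ for
$|k|\geq2$, with
\begin{equation}\label{sub}
 0\leq\psi_q\leq2\psi_{(1)}\ ,\qquad\psi_{(1)}\leq\psi_{(2)}\leq2\psi_{(1)}\ ,
 \qquad|q|y+\psi_q\ \text{ subadditive in }q\ .
\end{equation}
Then, with $K$ depending only on $m$,
\begin{equation}\label{alg}
 \nm{ff'}_m\lesssim\nm{t^K\Theta^{-1/2}f}_m\,\nm{t^K\Theta^{-1/2}f'}_m\ .
\end{equation}

To see this, distribute the derivatives by the Leibniz rule. One factor
has at least four derivatives to spare, and one of these gives a bound
that is pointwise in $t$. If a factor is charged, the first two
conditions in \eqref{sub} let us remove $\e^\psi$, and \eqref{prod}
applies. If both factors are neutral, use the fact that $W^{1/2}$ is
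comparable to $\e^{|q|y}(1+|q|y)^{-1/4}$, together with subadditivity and
Young's inequality. The factors $(1+|q|y)^{\pm1/4}$ cost a power of $t$
and half of a spare derivative.

We take $\Theta=t^M$ or $\Theta=\e^{\delta t}$. For large $M$ and $t_0$
this absorbs all fixed powers of $t$. By \eqref{lin} and \eqref{alg}, the
map
\begin{equation}\label{iter}
 w\mapsto\cL\Box^{-1}w+\cQ(\Box^{-1}w)+\cS
\end{equation}
is then a contraction of the unit ball whenever $\nm\cS_m\leq1/4$. Its
fixed point gives a solution $f=\Box^{-1}w$ of \eqref{model}.

\section{Bounds for an arbitrary admissible metric}\label{a:gen}

We first choose coordinates. Parametrize a map close to the identity by
a vector field $v$, which shifts $t$ and acts on $\cN$ by the flows of
$X_1$, $X_2$ and $\p_\sigma$. The condition that this map be harmonic
from $g$ to $g_0$ has the form \eqref{model}, with a source linear in $h$
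and $\nabla h$. We solve it with the weight $t^{M'}$, for $M'$ as large
as we please. In the new coordinates $h=O(t^{-M'+K})$, and the Einstein
equation is itself of the form \eqref{model} with $\cS=0$ \cite{DeT}.

Multiply $h$ by a cutoff that rises from $0$ to $1$ on $[t_0,t_0+1]$. The
product solves \eqref{model} with a source supported in that interval.
If $M'\gg M$ and $t_0$ is large, its image under $\Box$ is small for the
weight $t^M$, and is the unique fixed point of \eqref{iter} in the unit
ball. Now take any larger weight that equals $t^M$ on $[t_0,t_0+1]$ and
satisfies \eqref{gap} and \eqref{sub}. The iteration converges for that
weight too. By uniqueness, $h$ has finite norm for the larger weight.

We choose $1\ll M\ll N\ll t_0$, and set
\[
 \Theta=t^M\ ,\qquad t_1=6t_0\ ,\qquad
 y=\min\big(t/2,\ \tfrac34\max(t-2t_0,0)\big)\ .
\]
For $t\leq t_1$ we put $\psi=0$. For $t\geq t_1$, where $y=t/2$, let
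$L=t_1+N\ln(t/t_1)$ and
\begin{align}
 \psi_q&=\min_{L\leq b\leq t}\Big[\frac{|q|(t-b)}2+\frac{b^2-L^2}4\Big]\quad(q\neq0)\ ,&
 \psi_0&=\frac{q_{\min}}4\,(t-t_1)\ ,\notag\\
 \psi_{(1)}&=\frac{t^2-t_1^2}8-\frac{Nt_1}4\ln\frac t{t_1}\ ,&
 \psi_{(2)}&=\frac43\,\psi_{(1)}\ .
\end{align}
Here $q_{\min}$ is the length of the shortest nonzero charge.

The minimum is increasing and concave in $|q|$ and vanishes at $|q|=0$.
Also $0\leq\psi_0\leq\psi_q\leq(t^2-L^2)/4\leq2\psi_{(1)}$. These facts
give \eqref{sub}.

To check \eqref{gap}, write $\omega_*=(\lambda+k^2t^2/4)^{1/2}$, so that
$|\omega-\omega_*|\leq2|ck|/t$. By \eqref{Wp}, $W^{1/2}$ contributes at
most $3\omega_*/4$ to $\Lambda'$ for $t\leq t_1$, which settles that
range. For $t\geq t_1$ it contributes at most $\omega_*/2$. For neutral
modes with $q\neq0$,
\[
 \psi_q'=\half\min(|q|,t)-\frac N{2t}\min(|q|,L)\ ,
\]
and therefore
\[
 \omega-\Lambda'\geq\half\max(|q|-t,0)+\frac{Nq_{\min}/2-M}t\ .
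\]
For $|k|=1$,
\[
 \omega-\Lambda'\geq\half\Big(\omega_*-\frac t2\Big)+\frac{Nt_1/4-M-2|c|}t\ .
\]
For $|k|\geq2$ we have $\psi_{(2)}'\leq t/3\leq\omega_*/3$. In each case
\eqref{gap} holds, and it is immediate for the constant mode.

The Sobolev inequality in $t$ now gives \eqref{B1} for $h$. It also
gives \eqref{B2}, because
\[
 \Phi(z,t)=\min_{0\leq b\leq t}\big[z(t-b/2)+b^2/4\big]
 \quad\text{implies}\quad|q|t/2+\psi_q\geq\Phi(|q|,t)-L^2/4\ .
\]
The connection $a$ is a power series in $h$ and $\nabla h$, so it obeys
the same bounds by \eqref{alg}. Since $h$ is now known to decay
exponentially, so do all its derivatives, by interior elliptic estimates.
The argument can then be repeated for any $m$.

\section{The unit-charge sector}\label{a:unit}

Call a quantity of charge one \emph{negligible} if it is
$O(\e^{-t^2/8-\delta t})$ in the norm $\|\cdot\|_{t/2}$, together with as
many derivatives as we need. By \eqref{B1} and \eqref{prod}, $a^{(1)}$
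solves \eqref{L1}--\eqref{L3} and their conjugates with negligible
sources.

In this sector $D=\half(\p_u-1)$. An operator of the form $D+O(1/r)$ has
no decaying kernel, and is inverted by integration from infinity. Since
$W$ increases with $y$, the inverse preserves the second bound in
\eqref{B1}, and it preserves negligibility. By \eqref{gauge} we can thus
use $\tilde\beta$, $\gamma$ and $\beta$, in this order, to set
\[
 \tilde\alpha=\kappa_\eta=\kappa_{\bz}=0\ .
\]
The conjugate of \eqref{L1} then shows that $\tilde\mu$ is negligible.
The conjugate of \eqref{L2} shows the same for $\kappa_\zeta$, and
\eqref{L3} shows it for $\kappa_{\be}$. We are left with \eqref{Dirac},
up to negligible sources.

At level $n=0$, \eqref{Cflow} gives $\mu_0=C\e^{-u}\vartheta$ up to a
negligible term. For $n\geq1$, eliminating $\alpha$ gives
\begin{equation}\label{mun}
 \Box\mu_n=-\frac3t\,\mu_n'-\Big(3+\frac{4c}{t^2}\Big)\mu_n+\text{negligible}\ .
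\end{equation}
For each fixed $n$, variation of constants shows that $\mu_n$ is a
multiple of \eqref{five} plus a negligible term. Since $W(t/2)^{1/2}$ is
of order $t^n\e^{t^2/8}$, we obtain
\begin{equation}\label{low}
 \|\mu_n\|_{t/2}\lesssim t^{-n}\,\e^{-u+t^2/8}\ .
\end{equation}
Each derivative $E_a$ costs a factor $t$, and each $\nabla$ a factor
$t^2$.

For the high levels, note that \eqref{mun} is a linear equation of the
form \eqref{model}, because $E_3/t$ is of order one. Use the weight
$t^{N'}W(t/2)^{1/2}\e^{t^2/8}$, for which
\[
 \omega-\Lambda'\geq\half\Big(\sqrt{2n+1+t^2/4}-\frac t2\Big)-\frac{N'+2|c|}t\ .
\]
For any $N'$, condition \eqref{gap} holds for $n\geq n_0(N')$ and large
$t$. The cutoff argument of appendix~\ref{a:gen} shows that the levels
$n\geq n_0$ have finite norm for this weight. They are therefore
suppressed by any prescribed power of $t$, and they are summable in $n$
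once enough derivatives are included.

Finally, \eqref{L2} gives $\alpha$ by one more inversion of $D+O(1/r)$.
The corresponding component of $a$ in an orthonormal frame is of order
$t\alpha$, and is bounded like $Z\mu/t$. Together with \eqref{low}, this
proves \eqref{B3} and \eqref{B4}.

\section{Independence of coordinates}\label{a:coord}

Let $g_0+h$ and $g_0+h'$ be related by a diffeomorphism that approaches
the identity faster than a sufficiently high fixed power of $t$. Suppose
that $h$ and $h'$ are $O(\e^{-\delta t})$. We show that they have the
same $n_p$ if both satisfy (R1), and the same $C$ if both satisfy (R2).

Parametrize the diffeomorphism by $v$ as in appendix~\ref{a:gen}, and let
$\mathsf U=(v,\nabla v)$ in an orthonormal frame. The transformation law
of the Christoffel symbols expresses $\nabla^2v$ in terms of $\mathsf U$,
$h$ and $h'$. Its radial part is an ordinary differential equation
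\begin{equation}\label{transport}
 \p_t\mathsf U=\mathsf M(t)\,\mathsf U+\mathsf H\ ,\qquad\mathsf M=O(1/t)\ .
\end{equation}
Here $\mathsf H$ consists of terms linear in $h$, $h'$ and their first
derivatives, and of terms of higher order in these and $\mathsf U$. All
coefficients are polynomially bounded, and $h'$ is evaluated at the image
point.

Gronwall's inequality, applied from infinity, gives
$\mathsf U=O(\e^{-\delta t})$ with all derivatives. Applied to the
$\sigma$-derivative of \eqref{transport}, it transfers (R2) to
$\mathsf U$. Next, expand $\mathsf H$ in $\mathsf U$ and iterate. Up to an
error $O(\e^{-zt})$ with $z$ arbitrary, $\mathsf U$ is a finite sum of
iterated integrals from infinity of products of derivatives of $h$ and
$h'$. Products and such integrals preserve (R1), so $\mathsf U$ inherits
(R1) as well.

The SU(2) rotation between the two frames is an analytic function of
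$\mathsf U$, $h$ and $h'$. For the connection constructed in
section~\ref{s:exact}, the rotation to the frame of
section~\ref{s:setup} is likewise an analytic function of $a$ and $\d a$.
In either case the two connections differ by a linear gauge
transformation plus products of functions that obey the same bounds. The
gauge transformation changes neither $J_p$ nor
$\langle\vartheta,\mu\rangle$. The products are
$O(\e^{-(|p|+\delta_p)t})$ in a primitive mode $p$, and
$O(\e^{-t^2/4-\delta t})$ in the unit-charge sector. They drop out of the
limits \eqref{amps}.

\raggedright
\end{document}
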